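# Ferromagnetism with Frustrated Hopping: Nagaoka's Theorem without a Sign Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Kollar, Strack and Vollhardt proved that a direct exchange $F>0$ stabilizes Nagaoka's one-hole ferromagnet at finite Hubbard repulsion $U$, provided the hopping is unfrustrated. We remove this proviso. On every connected lattice, with arbitrary complex hopping amplitudes and site potentials, all one-hole ground states have maximum spin if $F>F_c$ and $U>U_c$. Both thresholds are explicit and bounded independently of the system size. If all lattice sites are equivalent, $F_c\le 6.32\max|t_{ij}|$ in every dimension and for every magnetic flux. For uniform frustrated hopping $t>0$, the condition $F>t/2$ suffices on the triangular and kagome lattices, and $F>t/3$ on the fcc and pyrochlore lattices. Examples show that a threshold of order $t$ cannot be avoided. The proof replaces the Perron-Frobenius argument by a random change of spin basis, whose error is controlled by an effective resistance.

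## I. INTRODUCTION

Nagaoka's theorem [1,2] concerns the Hubbard model

$$\hat H_{Hubbard}=-t\sum_{\langle ij\rangle\sigma}(\hat c^+_{i\sigma}\hat c_{j\sigma}+\text{h.c.})+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}\tag{1}$$

with $U=\infty$ and one hole in the half-filled band. A moving hole permutes the spins. If $t<0$, all its paths interfere constructively when the spins are aligned, and on suitable lattices the ground state is a saturated ferromagnet. On a bipartite lattice the sign of $t$ is immaterial.

Kollar, Strack and Vollhardt (KSV) [3] added all nearest-neighbor Coulomb terms. They showed that any direct exchange $F>0$ makes a finite $U$ sufficient, but they still need $t\le0$ on non-bipartite lattices. Later extensions also keep the hopping unfrustrated. Powell [4] formulated the sign condition as the balance of a signed graph, and Bobrow, Stubis and Li [5] settled the connectivity condition. Katsura and Miyao [6] recently proved that the KSV ferromagnet survives the coupling to phonons and photons. The improved bounds of de Boer and Schadschneider [7] apply at half filling, where no hole is present.

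The sign condition has a physical origin. When it fails, the hole can gain kinetic energy by misaligning the spins. This produces antiferromagnetism [8] and hole-magnon bound states [9] on the triangular lattice, and resonating valence bonds on lattices of corner-sharing triangles or tetrahedra [10,11]. One expects a strong exchange to suppress these effects. However, spin waves cost arbitrarily little energy in a large system, so perturbation theory in $t/F$ gives no size-independent threshold. Moreover, the ground state of a frustrated hole is in general neither positive nor explicitly known.

Here we prove that such a threshold exists for every lattice and every hopping matrix. The model is defined in Sec. II. Sec. III states the stability conditions and discusses how far they can be improved, and Sec. IV concludes. All proofs are in the Appendix.

## II. THE MODEL

The lattice is any finite connected graph with $L$ sites. Site $i$ has $Z_i$ neighbors, with $Z_0\le Z_i\le Z$. We use the Hamiltonian of Ref. 3, extended by site potentials and bond-dependent complex amplitudes:

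$$\begin{aligned}\hat H={}&-\sum_{\langle ij\rangle\sigma}\Big(\big[t_{ij}-X_{ij}(\hat n_{i,-\sigma}+\hat n_{j,-\sigma})\big]\hat c^+_{i\sigma}\hat c_{j\sigma}+\text{h.c.}\Big)+\sum_i(\epsilon_i\hat n_i+U\hat n_{i\uparrow}\hat n_{i\downarrow})\\&+\sum_{\langle ij\rangle}\Big[V\hat n_i\hat n_j+F\sum_{\sigma\sigma'}\hat c^+_{i\sigma}\hat c^+_{j\sigma'}\hat c_{i\sigma'}\hat c_{j\sigma}+\big(F'_{ij}\hat c^+_{i\uparrow}\hat c^+_{i\downarrow}\hat c_{j\downarrow}\hat c_{j\uparrow}+\text{h.c.}\big)\Big].\end{aligned}\tag{2}$$

We set $t_{ji}=t_{ij}^*$, and $t_{ij}=0$ if $i,j$ are not neighbors. The model includes frustrated signs, orbital magnetic fields, disorder and open boundaries. We assume either that $t_{ij}\neq0$ on all bonds, or that the lattice stays connected when any one site is removed. The electron number is $N=L-1$.

The amplitudes for moving a hole, moving a double occupancy, and creating one of each are bounded by

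$$t_h=\max|t_{ij}|,\qquad t_d=\max|t_{ij}-2X_{ij}|,\qquad t_p=\max|t_{ij}-X_{ij}|.$$

We also write $|F'|=\max|F'_{ij}|$.

In the sector of maximum spin $S_{max}=N/2$ the hole is a free particle. Up to an additive constant, which we drop throughout, its Hamiltonian is the $L\times L$ matrix

$$h_{ij}=t_{ji}+w_i\delta_{ij},\qquad w_i=-\epsilon_i-Z_i(V-F).\tag{3}$$

Let $E_0$ be the lowest eigenvalue of $h$, and let $\Delta=\max w_i-\min w_i$.

Finally, regard every bond as a unit resistor and let $R_{ij}$ be the effective resistance between $i$ and $j$. We denote by $\rho$ the largest eigenvalue of the matrix with entries $|t_{ij}|R_{ij}$.

## III. FERROMAGNETIC GROUND STATES

We ask: *For hopping of arbitrary sign or phase, when do all ground states have maximum spin?* The main result is the following.

*All ground states of $\hat H$ with one hole have $S=S_{max}$ and energy $E_0$ if $F>F_c$ and $U>U_c$, in each of these cases:*

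*Case 1: On any lattice, for any $t_{ij}$ and $\epsilon_i$, with $F_c=F_c^{(1)}$.*

*Case 2: For $t_{ij}=t>0$ and $\epsilon_i=0$, with $F_c=F_c^{(2)}$, if the bonds can be partitioned into complete subgraphs (simplices) of $n\ge3$ sites such that every site lies in the same number of simplices and some nonzero function sums to zero on every simplex.*

The thresholds are

$$F_c^{(1)}=\Big(\sqrt6+\frac1{\sqrt2}\Big)\rho,\qquad F_c^{(2)}=\frac t{n-1},\tag{4}$$

$$U_c=\Delta-Z_0F+3Z\max\Big\{t_h,\;t_d,\;\frac{F-V}2,\;\frac{V+|F'|}2+\frac{t_p^2}{F-F_c}\Big\}.\tag{5}$$

On every lattice $\rho\le2\sqrt Z\,t_h$. If the graph is vertex-transitive, as is every periodic Bravais lattice, then $\rho\le2t_h$, even when $t_{ij}$ and $\epsilon_i$ have no symmetry. This gives the size-independent conditions of Table I.

| Case | Lattice | Hopping and potentials | Condition on $F$ |
|---|---|---|---|
| 1 | any | arbitrary | $F>6.32\sqrt Z\,t_h$ |
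| 1 | all sites equivalent | arbitrary | $F>6.32\,t_h$ |
| 2 | triangular, kagome | uniform, $t>0$ | $F>t/2$ |
| 2 | fcc, pyrochlore | uniform, $t>0$ | $F>t/3$ |

TABLE I. Sufficient conditions for one-hole ferromagnetism at $U>U_c$. In Case 2 the boundaries are periodic, with periods divisible by 3 for the triangular lattice and by 2 for the fcc lattice.

The term $t_p^2/(F-F_c)$ in Eq. (5) is the counterpart of the term $(X-t)^2/F$ of KSV. The part $F_c$ of the exchange is spent against the frustration, and the remainder competes with superexchange. For unfrustrated hopping the KSV theorem remains the better criterion, since it allows every $F>0$.

The ground states are the spin multiplets of a polarized band with the hole in a lowest eigenvector of $h$. The proof of Case 1 needs no information about these eigenvectors. They may be degenerate, localized, or part of a flat band.

Case 1 also holds when the hopping carries the quantized Peierls phases of Ref. 6. The same is true for Holstein phonons, with $U$ reduced by twice the polaron energy. Thus the sign condition can be removed from those models too, at the price $F>F_c^{(1)}$.

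Three examples, valid for every $U$, $X$ and $F'$, show the limits of the theorem.

(i) On a single triangle with $t>0$ the ground state is a singlet for $F<t/2$. Hence $F_c^{(2)}$ is exact there, and the constant $6.32$ cannot be replaced by anything below $1/2$.

(ii) On arbitrarily large periodic kagome lattices with $t>0$, no ground state has maximum spin if $F\le t/18$. A threshold of order $t$ is therefore also needed in homogeneous bulk systems.

(iii) On a ring of four sites with *two* holes, $t\ne0$ and $V\ge3F>0$, the ground state is a singlet however large $F/|t|$ is. So no statement valid for all lattices and all $V$ extends to two holes.

## IV. CONCLUSIONS

The one-hole ferromagnet of Kollar, Strack and Vollhardt does not require unfrustrated hopping. A direct exchange of the order of the hopping amplitude stabilizes it at finite $U$, for every flux pattern and every bounded potential. On lattices with equivalent sites, the best universal value of $F_c/t_h$ lies between $1/2$ and $6.32$.

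We have not determined this value, and we do not know whether the factor $\sqrt Z$ is needed on general lattices. The bound (5) has not been optimized, and finite hole densities are not treated.

## APPENDIX: DETAILS OF THE DERIVATION

### 1. Rearrangement of the Hamiltonian

Let $\hat e_i,\hat p_i,\hat d_i$ project onto an empty, singly and doubly occupied site. Let $\hat\Pi_{ij}$ project onto the singlet of two singly occupied sites, and put $\hat m_{ij}=\hat e_i\hat d_j+\hat d_i\hat e_j$. The exchange term of a bond equals $2F\hat\Pi_{ij}-\frac F2(\hat n_i\hat n_j+\hat p_i\hat p_j)$. Hence, up to a constant,

$$\begin{aligned}\hat H={}&\sum_i\big[w_i\hat e_i+(U+Z_iF-w_i)\hat d_i\big]\\&+\sum_{\langle ij\rangle}\big[2F\hat\Pi_{ij}+(V-F)(\hat e_i\hat e_j+\hat d_i\hat d_j)-V\hat m_{ij}+\hat T_{ij}+\hat B_{ij}+\hat B^+_{ij}\big].\end{aligned}\tag{A1}$$

Here $\hat T_{ij}$ contains the hopping processes that conserve the number of double occupancies. It satisfies

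$$\hat T_{ij}\ge-t_h(\hat e_i\hat p_j+\hat p_i\hat e_j)-t_d(\hat d_i\hat p_j+\hat p_i\hat d_j)-|F'|\hat m_{ij}.\tag{A2}$$

The operator $\hat B_{ij}=\hat m_{ij}\hat B_{ij}\hat\Pi_{ij}$ converts a singlet into a hole and a double occupancy. Its two matrix elements have modulus $\sqrt2|t_{ij}-X_{ij}|$, so $\|\hat B_{ij}\|\le2t_p$. For any $\lambda>0$,

$$\hat B_{ij}+\hat B^+_{ij}\ge-\lambda\hat\Pi_{ij}-\frac{4t_p^2}\lambda\hat m_{ij}.\tag{A3}$$

For states without double occupancy we use Nagaoka's basis [1,2]. Such a state is a family $\Psi=(\psi_y)$ with $\psi_y\in\mathcal K_y$, where $\mathcal K_y\subset(\mathbb C^3)^{\otimes L}$ has the hole on $y$ and a spin on every other site. Let $P_{xy}$ interchange the contents of sites $x$ and $y$, with $P_{xx}=1$. It maps $\mathcal K_y$ unitarily onto $\mathcal K_x$. For any two occupied sites, $\Pi_{xx'}=(1-P_{xx'})/2$.

The compression of $\hat H$ to these states is $\hat K+2F\hat Q$, where $\hat Q=\sum_{\langle ij\rangle}\hat\Pi_{ij}$ and

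$$\langle\hat K\rangle=\sum_{y,z}h_{yz}\langle\psi_y,P_{yz}\psi_z\rangle,\qquad\langle\hat Q\rangle=\sum_yQ_y(\psi_y),\qquad Q_y(\psi)=\sum_{b\not\ni y}\|\Pi_b\psi\|^2.$$

The index $b$ always runs over bonds. The central estimate, proved in parts 3 and 4, is

$$\hat K\ge E_0-2F_c\hat Q.\tag{A4}$$

### 2. The theorem follows from (A4)

Apply (A3) with $\lambda=2(F-F_c)-\eta$ and small $\eta>0$. The resulting lower bound on $\hat H$ conserves the number $k$ of double occupancies. For $k=0$ it is at least $E_0+\eta\hat Q$, by (A4).

For $k\ge1$ there are $k+1$ holes. Let $\mu\ge0$ be the maximum in Eq. (5), with $F-F_c$ replaced by $\lambda/2$. By (A2), the bond terms other than $(2F-\lambda)\hat\Pi_{ij}$ are at least $-\mu(\hat e_i+\hat d_i+\hat e_j+\hat d_j)$. Their sum is at least $-Z\mu(2k+1)\ge-3Z\mu k$. The site terms are at least $\min w_i+k(U+Z_0F-\Delta)$, and $\min w_i\ge E_0$. Since $U>U_c$, a small enough $\eta$ gives

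$$\hat H\ge E_0+\eta\Big(\hat Q+\sum_i\hat d_i\Big).\tag{A5}$$

Polarized states attain the energy $E_0$. So every ground state $\Psi$ has no double occupancy, is annihilated by every $\hat\Pi_b$, and satisfies $\hat K\Psi=E_0\Psi$. In particular, $\psi_y$ is symmetric under spin permutations within each connected component of the lattice with $y$ removed. If there is only one component, $\psi_y$ is totally symmetric.

Otherwise, choose a component $A$ and a neighbor $z\in A$ of $y$. The complement $D$ of $A$ is connected, so $\psi_x$ is symmetric on $D$ for every $x\in A$. The eigenvalue equation at $z$ reads

$$h_{zy}P_{zy}\psi_y=E_0\psi_z-\sum_{x\in A}h_{zx}P_{zx}\psi_x .$$

Its right side is symmetric on $D$, and $h_{zy}\ne0$ by assumption. Thus $\psi_y$ is symmetric on $(D\setminus\{y\})\cup\{z\}$. It is also symmetric on $A$, hence totally symmetric. Therefore $S=S_{max}$.

### 3. Proof of (A4) in Case 1

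Let $X_0,X_1,\dots$ be the simple random walk on the lattice, and let $\tau_z$ be the time of its first visit to $z$. Define

$$W_n=P_{X_0X_1}P_{X_1X_2}\cdots P_{X_{n-1}X_n},\qquad M_{yz}=\mathbb E\,[\,W_{\tau_z}\mid X_0=y\,].$$

Thus $M_{yz}:\mathcal K_z\to\mathcal K_y$ is the mean spin permutation produced by moving the hole along the walk. Such averages are known as mean path signatures of a connection graph [12].

**Lemma 1.** *Let $C=2\sqrt6+\sqrt2$. For $y\ne z$, $\chi\in\mathcal K_y$ and $\psi\in\mathcal K_z$,*

$$|\langle\chi,(M_{yz}-P_{yz})\psi\rangle|\le C\,R_{yz}\sqrt{Q_y(\chi)\,Q_z(\psi)}.\tag{A6}$$

A related bound of a transposition by an effective resistance is Chen's moving particle lemma [13]. We do not use it.

*Lemma 1 implies (A4).* Start a single walk at a fixed site $o$. Given $\Psi$, set $\phi_y=W_{\tau_y}\psi_y$. The use of first visits is reminiscent of the Aldous-Broder algorithm [14]. All the vectors $\phi_y$ lie in the *same* space $\mathcal K_o$, and $\|\phi_y\|=\|\psi_y\|$. Hence $\gamma_{yz}=\mathbb E\langle\phi_y,\phi_z\rangle$ satisfies

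$$\sum_{y,z}h_{yz}\gamma_{yz}\ge E_0\|\Psi\|^2,\tag{A7}$$

whatever the signs and phases in $h$.

For $y\neq z$, let $p$ be the probability that $\tau_y<\tau_z$. On this event $W_{\tau_y}^+W_{\tau_z}$ is the product along the part of the walk from $y$ to $z$. The strong Markov property gives

$$\gamma_{yz}=p\,\langle\psi_y,M_{yz}\psi_z\rangle+(1-p)\,\langle\psi_z,M_{zy}\psi_y\rangle^*.$$

By Lemma 1, $\gamma_{yz}$ differs from $\langle\psi_y,P_{yz}\psi_z\rangle$ by at most $CR_{yz}\sqrt{Q_y(\psi_y)Q_z(\psi_z)}$. Together with (A7), this yields

$$\langle\hat K\rangle\ge E_0\|\Psi\|^2-C\sum_{y\ne z}|t_{yz}|R_{yz}\sqrt{Q_y(\psi_y)Q_z(\psi_z)}\ge E_0\|\Psi\|^2-C\rho\,\langle\hat Q\rangle .$$

Since $C\rho=2F_c^{(1)}$, this is (A4).

To prove Lemma 1, orient each bond as $b=(x,x')$. For a scalar function $f$, put $\nabla f=f(x)-f(x')$ and $\bar f=[f(x)+f(x')]/2$. Let $g$ be the potential of a unit current from $y$ to $z$, with $g(z)=0$. Then

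$$\sum_b\nabla g\,\nabla f=f(y)-f(z)\quad\text{for all }f.\tag{A8}$$

The function $g$ is harmonic away from $y$ and $z$, and $0\le g\le g(y)=R$, where $R=R_{yz}$. We need a Hardy inequality, which we obtain by the standard supersolution method [15].

**Lemma 2.** *Let $f\ge0$ be defined on all sites except $y$, with $f(z)=0$. For $b=\{x,x'\}$ not containing $y$, put $f_b^2=[f(x)^2+f(x')^2]/2$. For $b=\{x,y\}$, put $f_b=f(x)$. Then*

$$\sum_b(\nabla g)^2f_b^2\le\frac{R^2}2\sum_{b\not\ni y}(\nabla f)^2.\tag{A9}$$

*The same holds with $y$ and $z$ interchanged.*

*Proof.* Put $\varphi=R^2-(R-g)^2+\varepsilon$, so that $0<\varphi\le R^2+\varepsilon$. For $x\neq y,z$, harmonicity gives

$$\sum_{x'\sim x}[\varphi(x)-\varphi(x')]=\sum_{x'\sim x}[g(x)-g(x')]^2 .$$

If $y$ is a neighbor of $x$, its term on the left equals $-[g(x)-g(y)]^2$. Moving it to the right gives

$$\sum_{x'\sim x,\,x'\ne y}[\varphi(x)-\varphi(x')]=\sum_{x'\sim x,\,x'\ne y}[g(x)-g(x')]^2+2[g(x)-g(y)]^2\,\mathbf 1_{x\sim y}.$$

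Multiply by $f(x)^2/\varphi(x)$ and sum over $x\ne y$. The site $z$ contributes nothing because $f(z)=0$. The right side is at least $2\sum_b(\nabla g)^2f_b^2/(R^2+\varepsilon)$. The left side equals $\sum_{b\not\ni y}\nabla(f^2/\varphi)\nabla\varphi$, and on each bond $\nabla(f^2/\varphi)\nabla\varphi\le(\nabla f)^2$ by the inequality of arithmetic and geometric means. Now let $\varepsilon\to0$. Interchanging $y$ and $z$ replaces $g$ by $R-g$, which leaves $(\nabla g)^2$ unchanged. ∎

*Proof of Lemma 1.* For a family $v=(v_x)$ with $v_x\in\mathcal K_x$, define on each bond

$$\nabla v=v_x-P_{xx'}v_{x'},\qquad\bar v=\tfrac12(v_x+P_{xx'}v_{x'}),$$

and let $\mathcal E(v)=\sum_b\|\nabla v\|^2$. The product rules are

$$\nabla(gv)=(\nabla g)\bar v+\bar g\,\nabla v,\qquad\nabla\langle v,v'\rangle=\langle\nabla v,\bar v'\rangle+\langle\bar v,\nabla v'\rangle .$$

We use four families:

$$\alpha_x=P_{xy}\chi,\qquad\beta_x=P_{xz}\psi,\qquad u_x=M_{xz}\psi,\qquad r_x=\beta_x-u_x .$$

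For a bond not containing $y$ we have $P_{xx'}P_{x'y}=P_{xy}P_{xx'}$, and so

$$\nabla\alpha=2P_{xy}\Pi_b\chi .\tag{A10}$$

On bonds containing $y$, $\nabla\alpha=0$. Thus $\mathcal E(\alpha)=4Q_y(\chi)$, and likewise $\mathcal E(\beta)=4Q_z(\psi)$.

Conditioning on the first step of the walk gives $\sum_{x'\sim x}(u_x-P_{xx'}u_{x'})=0$ for $x\ne z$. Equivalently,

$$\sum_b\langle\nabla v,\nabla u\rangle=0\quad\text{whenever }v_z=0.\tag{A11}$$

Since $r_z=0$, it follows that

$$\mathcal E(u)+\mathcal E(r)=4Q_z(\psi).\tag{A12}$$

The function $\langle\alpha_x,u_x\rangle$ equals $\langle\chi,M_{yz}\psi\rangle$ at $x=y$ and $\langle\chi,P_{yz}\psi\rangle$ at $x=z$. Apply (A8) to it, and subtract (A11) with $v=g\alpha$. The terms $\nabla g\,\langle\bar\alpha,\nabla u\rangle$ cancel, leaving

$$\langle\chi,(M_{yz}-P_{yz})\psi\rangle=\sum_{b\not\ni y}\big\langle\nabla\alpha,\;(\nabla g)\bar\beta-(\nabla g)\bar r-\bar g\,\nabla u\big\rangle .\tag{A13}$$

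We estimate the three terms in reverse order.

(a) Since $0\le\bar g\le R$, the last term is at most $R\sqrt{\mathcal E(\alpha)\mathcal E(u)}$ in modulus.

(b) Take $f(x)=\|r_x\|$. On bonds not containing $y$ we have $\|\bar r\|\le f_b$ and $|\nabla f|\le\|\nabla r\|$. By Lemma 2, the middle term is at most $R\sqrt{\mathcal E(\alpha)\mathcal E(r)/2}$.

(c) Take $f(x)=\|\Pi_{yx}\psi\|$ for $x\ne y,z$, and $f(y)=0$. On three spins $1/2$, the three singlet projectors vanish for total spin $3/2$. For total spin $1/2$ they project onto three unit vectors of the two-dimensional multiplicity space, which sum to zero for a suitable choice of signs. The triangle inequality then gives $|\nabla f|\le\|\Pi_b\psi\|$ on every bond not containing $z$. Hence

$$\sum_{b\not\ni z}(\nabla f)^2\le Q_z(\psi).$$

By (A10), $\nabla\alpha$ lies in the range of $\Pi_{yx'}$. Therefore

$$|\langle\nabla\alpha,\bar\beta\rangle|\le\|\nabla\alpha\|\cdot\tfrac12\big(\|\Pi_{yx'}\beta_x\|+\|\Pi_{yx}\beta_{x'}\|\big).$$

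If $z\notin b$, the two norms in parentheses are $f(x')$ and $f(x)$. If $z\in b$, both equal the value of $f$ at the other end of $b$. In either case their mean is at most $f_b$, defined as in Lemma 2 with $y$ and $z$ interchanged. So the first term in (A13) is at most $R\sqrt{\mathcal E(\alpha)Q_z(\psi)/2}$.

Finally, (A12) and the Schwarz inequality give $\sqrt{\mathcal E(u)}+\sqrt{\mathcal E(r)/2}\le\sqrt{6Q_z(\psi)}$. The three bounds add up to at most $2R\sqrt{Q_y(\chi)}\,(\sqrt6+1/\sqrt2)\sqrt{Q_z(\psi)}$, which is (A6). ∎

*Bounds on $\rho$.* By Kirchhoff's theorem, the resistance $R_b$ of a bond is the probability that $b$ belongs to a uniformly random spanning tree [14]. The matrix with entries $R_b$ on the bonds is thus an average of adjacency matrices of spanning trees. Each of these equals $G+G^T$, where $G$ sends a site to its parent and $\|G\|^2\le Z$. Hence $\rho\le2\sqrt Z\,t_h$. Moreover $\sum_bR_b=L-1$. On a vertex-transitive graph every row sum is therefore $2(L-1)/L$, and $\rho\le2t_h$.

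*Quantized fields.* Let each hop also act by a unitary $\Phi_{ij}=\Phi_{ji}^+$ on a field space, and each pair hop by $\Phi_{ij}^2$. Let the field Hamiltonian $H_f\ge0$ have compact resolvent and lowest eigenvalue $0$. Both couplings of Ref. 6 have this form, the Holstein coupling after the Lang-Firsov transformation given there.

Include $\Phi_{ij}$ and $H_f$ in $h$, and let $E_0$ be its lowest eigenvalue. The bounds (A2), (A3) and $E_0\le\min w_i$ are unchanged. Field operators commute with all $P_{xy}$. So (A7) still holds, and Lemma 1 applies with $\psi=\Phi_{zy}\psi_z$, which has the same $Q_z$ as $\psi_z$. Part 2 then applies with $H_f\ge0$ dropped in the sectors $k\ge1$.

### 4. Proof of (A4) in Case 2

Let each site lie in $\nu$ simplices. Then $w_i=w$ is constant, and $h=w-\nu t+t\sum_sJ_s$, where $J_s\geq0$ is the all-ones matrix on simplex $s$. The zero-sum function shows that $E_0=w-\nu t$. Thus

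$$\hat K-E_0=t\sum_s\hat J_s,\qquad\langle\hat J_s\rangle=\sum_{y,z\in s}\langle\psi_y,P_{yz}\psi_z\rangle .$$

The operator $\hat J_s$ vanishes unless the hole is in $s$, and it conserves the total spin of the $n-1$ electrons there. If this spin is maximal, $\hat J_s$ acts as $J_s\ge0$. Otherwise $\sum_{b\subset s}\hat\Pi_b\ge(n-1)/2$, and we use a bound of Brandt-Giesekus type [16,11]. With $I_y^\sigma$ filling the hole at $y$ with spin $\sigma$,

$$0\le\sum_\sigma\Big\|\sum_{y\in s}I_y^\sigma\psi_y\Big\|^2=\langle\hat J_s\rangle+\sum_{y\in s}\|\psi_y\|^2,$$

so that $\hat J_s\ge-1$. In both cases

$$\hat J_s\ge-\frac2{n-1}\sum_{b\subset s}\hat\Pi_b .$$

Each bond lies in exactly one simplex, so summing over $s$ gives (A4).

For the kagome and pyrochlore lattices, a zero-sum function exists because there are more sites than simplices. For the triangular and fcc lattices we take the triangles or tetrahedra of one orientation. In primitive lattice coordinates $l_1,l_2,\dots$, the zero-sum functions are $e^{2\pi i(l_1+2l_2)/3}$ and $(-1)^{l_1+l_2}$, respectively.

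### 5. The examples

All trial states below have no double occupancy, so their energies do not depend on $U$, $X$ or $F'$.

(i) On the triangle $E_0=w-t$. Moving the hole once around the triangle interchanges the two spins, which reverses the sign of a singlet. The best singlet trial state therefore has energy $w-2t+2F$. This is below $E_0$ for $F<t/2$.

(ii) On the kagome lattice $E_0=w-2t$. We use the valence-bond states of Ref. 10 on two triangles sharing a site $c$. Let $\psi_c$ have singlets on the two outer bonds and up spins elsewhere. For each of the four outer sites $x$, put $\psi_x=-P_{xc}\psi_c$.

Between these five orthonormal states, $\hat K-w$ is $-t$ times the adjacency matrix of the two triangles. The largest eigenvalue of that adjacency matrix is $(1+\sqrt{17})/2$. Fourteen bonds touch the five sites. In each state two of them have $\langle\hat\Pi_b\rangle=1$, the others have $\langle\hat\Pi_b\rangle\le1/4$, and all remaining bonds contribute zero. The best combination therefore has energy at most

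$$w-\tfrac12(1+\sqrt{17})\,t+10F,$$

which is below $E_0$ for $F\le t/18$.

(iii) On the ring, measure energies from that of two electrons on opposite sites. Adjacent electrons cost $V-F$ in a triplet and $V+F$ in a singlet. The lowest triplet energy $-a$ and the best singlet trial energy $-a'$, with $a,a'>0$, satisfy

$$a(a+V-F)=4t^2,\qquad a'(a'+V+F)=8t^2 .$$

For $V\ge3F$ we have $a(a+V+F)<2a(a+V-F)=8t^2$. Hence $a'>a$, and the ground state is a singlet.
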